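# The Condorcet Dimension of Matchings with Incomplete Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many matchings of objects to agents are needed to withstand every majority challenge when preferences are partial orders. With $n$ agents, the worst case is exactly the integer nearest to $\sqrt n$. This closes a gap of a factor $\sqrt2$ left by Kavitha, Matuschke and Schmidt-Kraepelin. The matchings are found in polynomial time, together with prices that certify that no challenger wins. Agents who would object to losing their objects pay for the objects that others envy. The same method shows that the answer is of order $\sqrt n$ when votes are weighted, and in marriage and roommate problems.

## 1. Introduction

We study majority voting over matchings when agents cannot compare all of their options. Often no single matching withstands every challenger, so we look for a small *set* of matchings that does. An agent supports a challenger if she prefers it to every matching in the set. She opposes it if she prefers some matching in the set. The set is *popular* if no challenger has more supporters than opponents. The size of the smallest popular set is the *weak Condorcet dimension*.

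With complete preferences, two matchings suffice. With partial orders, Kavitha, Matuschke and Schmidt-Kraepelin (2026), henceforth KMS, showed that $\lceil\sqrt{2n}\rceil$ matchings suffice for $n$ agents, and that more than $\sqrt n$ may be needed. We find the exact value for every $n$.

Our approach is to put a price on the supply constraint of each scarce object. The price bounds the support that a challenger can gain by reassigning the object. Prices are funded by *payers*. A payer is an agent whose bundle is so good that she opposes any challenger who gives her an unpriced object. If the payers cover the prices, no challenger wins.

The difficulty is that a payer may herself envy a priced object. By giving it to her, the challenger gains a supporter and also loses an opponent, so the object needs a price of two. Funding a price of two on every scarce object costs the factor $\sqrt2$. We charge two only when necessary, and then the envious payer supplies the remedy. The object she envies is better for her than every unpriced object, so that object alone makes her a payer. One spare copy of it therefore funds the second unit of its price.

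### 1.1. Motivation

**1.1.1. Small differences.** An applicant for housing may rank two apartments only when one is clearly better. Her preferences then form a semiorder (Luce, 1956). The worst case in our theorem already occurs when all agents have the same semiorder, with three levels of quality.

**1.1.2. Extra capacity.** A set of $k$ matchings is an allocation in which each object is supplied $k$ times and each agent receives at most $k$ objects. Our result says how much capacity is needed to withstand every proposal that respects the original supplies.

**1.1.3. Unequal votes.** Seniority or need may give some agents more votes than others. In Section 4 the payment of an agent is bounded by her weight, and prices are set by a descending clock.

### 1.2. Related literature

KMS is the closest paper, and we use its model. Connor et al. (2025) study the same notion with complete preferences and weighted voters. Section 6 gives the details, after the results have been stated.

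## 2. The model

### 2.1. Notational conventions

Let $\succ$ be a strict partial order on a finite set. An element of a subset $T$ is *maximal* in $T$ if no element of $T$ is above it. Every element of $T$ is equal to or below a maximal element of $T$. We say that $x$ is *above* $T$ if $x\succ y$ for all $y\in T$. Every element is above the empty set.

We use three classical theorems.

- **Hall.** Suppose that each agent has a nonempty list of objects. The agents can each be given an object from their lists, with no object used more than $k$ times, if and only if for every set $Y$ of objects at most $k|Y|$ lists are contained in $Y$.
- **König.** A bipartite graph of maximum degree at most $k$ is a union of $k$ matchings.
- **Vizing.** A simple graph of maximum degree at most $k$ is a union of $k+1$ matchings.

### 2.2. The economy

An *economy* consists of a set $A$ of $n\ge1$ agents and a finite set $O$ of objects. Each agent $a$ has

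- a set $E_a\subseteq O$ of *acceptable* objects;
- a strict partial order $\succ_a$ on $E_a\cup\{\varnothing\}$, where $\varnothing$ means being unmatched and $x\succ_a\varnothing$ for all $x\in E_a$;
- a *weight* $w_a>0$.

The economy is *unweighted* if all weights are one. A *matching* $Z$ gives each agent some $Z(a)\in E_a\cup\{\varnothing\}$, and uses each object at most once.

### 2.3. Popular sets

Let $\mathcal Y$ be a nonempty set of matchings. The *bundle* $S_a$ is the set of objects that $a$ receives in these matchings. Her *vote* on $x\in E_a\cup\{\varnothing\}$ is

$$
v_a(x)=\begin{cases}
+1&\text{if } x\in E_a \text{ and } x \text{ is above } S_a,\\
-1&\text{if } y\succ_a x \text{ for some } y\in S_a,\\
0&\text{otherwise.}
\end{cases}
$$

The set $\mathcal Y$ is *popular* if $\sum_a w_a v_a(Z(a))\le0$ for every matching $Z$. The *dimension* of the economy is the least size of a popular set.

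A *$k$-allocation* is a family of bundles $S_a\subseteq E_a$, each of size at most $k$, such that each object lies in at most $k$ bundles. By König's theorem, every $k$-allocation comes from a set of at most $k$ matchings. Votes depend only on bundles, so we may speak of popular $k$-allocations.

### 2.4. Prices

*Prices* $p(x)\ge0$ and *payments* $c_a\ge0$ *support* an allocation if, with $p(\varnothing)=0$,

$$
w_av_a(x)\le p(x)-c_a\qquad\text{for all } a \text{ and all } x\in E_a\cup\{\varnothing\},\tag{1}
$$

$$
\sum_{x\in O}p(x)\le\sum_{a\in A}c_a.\tag{2}
$$

**Lemma 1.** *An allocation supported by prices and payments is popular.*

*Proof.* A matching $Z$ uses each object at most once. Hence

$$
\sum_a w_av_a(Z(a))\le\sum_a p(Z(a))-\sum_a c_a\le\sum_x p(x)-\sum_a c_a\le0.\qquad\blacksquare
$$

## 3. Main theorem

Let $K(n)$ be the least positive integer $k$ with $n\le k^2+k$. Since $k^2-k<n\le k^2+k$, this is the integer nearest to $\sqrt n$.

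**Theorem 1.** *The largest dimension of an unweighted economy with $n$ agents is $K(n)$. More precisely, let $k\ge1$.*

- *If $n\le k^2+k$, every unweighted economy has a popular $k$-allocation. It is supported by prices in $\{0,1,2\}$ and payments in $\{0,1\}$, and it can be found in polynomial time.*
- *If $n>k^2+k$, some unweighted economy has no popular $k$-allocation.*

The first statement is our main contribution, and Section 7 proves it. The second follows from the next example, which extends a three-agent example of KMS.

**Example 1.** Let $n>k^2+k$. There are $n$ objects, $g,h_1,\dots,h_k,d_1,\dots,d_{n-k-1}$, all acceptable to everyone. Each agent prefers $g$ to every $d_j$ and makes no other comparison between objects. This is the semiorder in which $g$, $h_i$ and $d_j$ have qualities $2$, $1$ and $0$, and differences of at most one go unnoticed.

**Claim.** *Example 1 has no popular $k$-allocation.*

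*Proof.* Fix a $k$-allocation. At most $k(k+1)<n$ agents hold $g$ or some $h_i$. Let $a^*$ be an agent who holds none of these objects. Define a matching $Z$ as follows.

- Give $g$ to $a^*$.
- Give $h_1,\dots,h_k$ to $k$ other agents, including all holders of $g$.
- Give the objects $d_j$ to the remaining agents.

Agent $a^*$ votes $+1$. No object is above any $h_i$. Only $g$ is above a $d_j$, and no recipient of a $d_j$ holds $g$. So nobody votes $-1$. $\blacksquare$

## 4. Weighted votes

With weights, a light payer cannot offset a heavy agent who envies the payer's objects. We therefore admit agents in order of weight, and reserve additional capacity for those who entered earlier.

**Theorem 2.** *Every economy with $n$ agents and arbitrary weights has dimension at most $2\lceil\sqrt n\rceil+1$.*

The proof is in Section 8. By Example 1, the order $\sqrt n$ is optimal. We do not determine the best constant for weighted economies.

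## 5. Application: marriage and roommates

In a *roommate problem* the agents are the vertices of a simple graph. Each agent has a weight and a strict partial order over her neighbors, all of whom she prefers to being single. Matchings are matchings of the graph. Bundles of partners, votes and dimension are defined as before. A *marriage problem* is the case of a bipartite graph.

**Proposition 1.** *A roommate problem with $n$ agents has dimension at most $4\lceil\sqrt n\rceil+3$, and at most $2K(n)+1$ if it is unweighted. For $n\ge2$, some unweighted marriage problem with $n$ agents has dimension at least $K(\lfloor n/2\rfloor)$.*

*Proof.* Form an economy whose objects are copies of the agents, with $E_a$ the copies of $a$'s neighbors. Every matching of the graph is a matching of this economy. Let $(S_a)$ be a popular $k$-allocation, given by Theorem 1 or Theorem 2.

The edges $\{a,b\}$ with $b\in S_a$ form a graph of maximum degree at most $2k$. By Vizing's theorem it is a union of $2k+1$ matchings. In these matchings the bundle of $a$ contains $S_a$. Enlarging a bundle never increases a vote, so the matchings form a popular set.

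For the lower bound let $m=\lfloor n/2\rfloor$. There is nothing to prove if $K(m)=1$. Otherwise take Example 1 with $m$ agents and $k=K(m)-1$. Turn each of its $m$ objects into an agent who makes no comparisons between partners, and add an isolated agent if $n$ is odd. The challenger $Z$ in the Claim matches every object, so none of the new agents votes $-1$. $\blacksquare$

## 6. Related literature

Popular matchings were introduced by Gärdenfors (1975). Abraham, Irving, Kavitha and Mehlhorn (2007) studied the one-sided model. Elkind, Lang and Saffidine (2015) defined Condorcet winning sets in general elections. Charikar et al. (2025) proved that six candidates always suffice, and Song, Nguyen and Lin (2026) reduced this to five. Those theorems assume strict rankings of all candidates, and Example 1 shows that no constant bound holds for partial orders.

KMS and Connor et al. (2025) independently showed that two matchings suffice for one-sided problems with complete preferences. Connor et al. allow weights. For marriage and roommate problems with weights or ties, they place the worst case between two and three. We do not address that gap.

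The model with partial orders is due to KMS. They prove the upper bound $\lceil\sqrt{2n}\rceil$ for unweighted economies, construct economies of dimension greater than $\sqrt n$, and note the factor $\sqrt2$ between the two bounds. The asymptotic lower bound is thus theirs, and we include Example 1 to have the exact threshold. The upper bound in Theorem 1 closes their gap. Theorem 2 and Proposition 1 cover weighted and two-sided problems with partial orders, which lie outside the models of both papers.

Two of our tools have precedents. Lemma 1 is the usual linear programming certificate of popularity, which goes back to Kavitha, Mestre and Nasre (2011). Raising prices on a minimal overdemanded set is the auction step of Demange, Gale and Sotomayor (1986).

## 7. Proof of Theorem 1

Fix an unweighted economy with $n\le k^2+k$. An object is *free* if its price is zero, and *priced* otherwise. A *payer* has $c_a=1$. All other agents have $c_a=0$.

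**Lemma 2.** *Suppose that all prices lie in $\{0,1,2\}$. Then (1) holds if each non-payer $a$ satisfies*

- **(N)** *every acceptable object above $S_a$ is priced,*

*and each payer $a$ satisfies*

- **(P1)** *$S_a$ is nonempty, and every free acceptable object is strictly below some member of $S_a$;*
- **(P2)** *every acceptable object above $S_a$ has price $2$.*

*Proof.* A non-payer votes $+1$ only on priced objects. A payer votes $-1$ on $\varnothing$ and on free objects, at most $0$ on objects of price $1$, and at most $1$ on objects of price $2$. $\blacksquare$

Conditions (N), (P1) and (P2) remain true when prices rise within $\{0,1,2\}$.

Initially all objects are free, all bundles are empty and all agents are *waiting*. An agent stops waiting when she becomes a payer. Let $R$ be the current set of free objects. For a waiting agent $a$, let $M_a$ be the set of maximal elements of $E_a\cap R$. For $Y\subseteq R$ put

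$$
B(Y)=\{a \text{ waiting}:\ \emptyset\ne M_a\subseteq Y\}.
$$

Call $Y$ *overdemanded* if $|B(Y)|>k|Y|$. An overdemanded set is nonempty. It has at most $k$ elements, because $k|Y|<n\le k^2+k$.

Apply the following steps for as long as one of them is available.

**Upgrade.** Suppose that a waiting agent $a$ has an acceptable object of price $1$ that is above $E_a\cap R$. Choose a $\succ_a$-maximal object $x$ with these properties. Set $S_a=\{x\}$, make $a$ a payer, and raise the price of $x$ to $2$.

**Pricing.** Suppose that no upgrade is available and some set is overdemanded. Choose an inclusion-minimal overdemanded set $X$. If $|X|=k$, stop the procedure. Otherwise choose $|X|$ agents from $B(X)$. Give each of them the bundle $M_a$ and make her a payer. Set the price of every object in $X$ to $1$.

Every completed step creates a payer, so the procedure stops after at most $n$ steps.

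**Lemma 3.** *The following hold throughout the procedure.*

1. *The sum of the prices equals the number of payers.*
2. *Every payer satisfies (P1) and (P2), and holds at most $k$ objects.*
3. *Free objects have no holders. An object of price $1$ has at most $k-1$ holders, and an object of price $2$ has at most $k$.*

*Proof.* Each step adds as many payers as units of price. A pricing step has $|X|\le k-1$, so it creates at most $k-1$ bundles, all contained in $X$. An upgrade adds one holder to an object of price $1$. This gives statements 1 and 3, and the bound on the size of bundles.

Consider a payer created by an upgrade. Condition (P1) holds by the choice of $x$. If $y\succ_a x$, then $y$ is above $E_a\cap R$, so $y$ is not free. By the maximality of $x$, the price of $y$ is not $1$. This is (P2).

Now consider a payer created by a pricing step, and let $R$ be the free set before that step. An acceptable object in $R\setminus X$ does not belong to $M_a$, so it is strictly below a member of $M_a$. This is (P1). An object above $M_a$ is above $E_a\cap R$, so it is not in $R$. Its price is not $1$, since no upgrade was available. This is (P2). $\blacksquare$

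When the procedure stops, each waiting agent with $M_a=\emptyset$ keeps the empty bundle. All her acceptable objects are priced, so she satisfies (N).

Suppose first that no set is overdemanded. By Hall's theorem, every other waiting agent can be given one object from $M_a$, with no object used more than $k$ times. These agents satisfy (N). Lemmas 1–3 then give a popular $k$-allocation. This already proves the upper bound when $n\le k^2$, since an overdemanded set of size $k$ requires more than $k^2$ agents.

It remains to handle a stop at a minimal overdemanded set $X$ with $|X|=k$. From now on $R$ and the sets $M_a$ are fixed at their values at that moment. Write

$$
B=B(X),\qquad Q=R\setminus X.
$$

Then $|B|>k^2$. For $a\in B$, call an object $o$ *dominant* for $a$ if $o\in M_a$ and $o$ is above $E_a\cap Q$. We allocate objects in three stages.

**Stage 1: using the spare copies.** Mark every object of price $1$ as *unused*. Repeat the following while possible. Take an agent $a\in B$ who has not been set aside, and a dominant object $o$ for her, such that some unused object is $\succ_a$-above $o$. Choose a $\succ_a$-maximal such unused object $x$. Set $S_a=\{x\}$, mark $x$ as *used*, and *set $a$ aside*. Prices do not change.

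By Lemma 3, each used object has at most $k$ holders. An agent set aside satisfies (N): an object above $x$ is above $o\in M_a$, and so is not in $R$. Let $B'$ be the set of agents in $B$ who have not been set aside.

**Stage 2: filling $X$.** Choose any $\min\{|B'|,k^2\}$ agents from $B'$. *Seat* each of them at an object of $M_a$, with at most $k$ agents at each object. Hall's condition holds for proper subsets of $X$ by the minimality of $X$. It holds for $X$ because at most $k^2$ agents were chosen.

The other agents in $B'$ are *standing*. If anyone is standing, every object in $X$ has exactly $k$ seated agents.

Suppose that a standing agent has a dominant object $o$, and that $o$ is not dominant for some agent seated at $o$. Exchange these two agents. The exchange increases the number of agents seated at an object that is dominant for them. Repeat until no exchange is possible.

Each seated agent receives the object at which she is seated. It belongs to $M_a$, so she satisfies (N).

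**Stage 3: the remaining agents.** These are the standing agents and the waiting agents $a\notin B$ with $M_a\ne\emptyset$. There are at most $k$ of them. Indeed, if someone is standing, then $k^2$ agents are seated and at most $n-k^2\le k$ remain. If nobody is standing, at most $n-|B|<k$ remain. We give these agents only objects from $Q$, and nobody else holds such objects. So the supply constraints will be satisfied.

A remaining agent outside $B$ receives an object in $M_a\cap Q$, and satisfies (N). For the standing agents there are two cases.

*Case 1: no standing agent has a dominant object.* Let $a$ be standing. For each $o\in M_a$, the set

$$
\{y\in E_a\cap Q:\ o\not\succ_a y\}
$$

is nonempty. Choose a maximal element $y_o$ of this set. By transitivity, $y_o$ is also maximal in $E_a\cap Q$. Put $S_a=\{y_o:o\in M_a\}$. This bundle is nonempty and has at most $|X|=k$ elements.

No object in $Q$ is above $S_a$, because its members are maximal in $E_a\cap Q$. An acceptable object in $X$ is equal to or below some $o\in M_a$, so it is not above $y_o$. Thus $a$ satisfies (N). Prices and payments are unchanged, and (2) still holds.

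*Case 2: some standing agent has a dominant object $o$.* Since no exchange is possible, $o$ is dominant for all $k$ agents seated at $o$. Make these $k$ agents payers, and set the price of each of the $k$ objects in $X$ to $1$. Also make every agent set aside a payer, and raise the price of every used object to $2$. The sum of the prices again equals the number of payers. The set of free objects is now $Q$.

Every new payer holds either a dominant object or an object above a dominant object. She therefore satisfies (P1).

To check (P2), let $y$ be above the object held by a new payer $a$. Then $y$ is above a member of $M_a$, so $y\notin R$.

- If $a$ is seated at $o$, then $y$ is not an unused object of price $1$. Otherwise Stage 1 would not have ended.
- If $a$ was set aside, then $y$ was not an unused object of price $1$ at that time, by the maximality of the object she received.

In both cases $y$ now has price $2$.

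Finally, give each standing agent a maximal element of $E_a\cap Q$, or nothing if this set is empty. She satisfies (N), because only the objects in $Q$ are free.

In each case we have a $k$-allocation satisfying (1) and (2). It is popular by Lemma 1.

For the running time, one maximum flow computation tests whether a given set of objects contains an overdemanded subset. Deleting objects one at a time, while this test remains positive, yields a minimal overdemanded set. There are at most $n$ steps, at most $n$ agents set aside and at most $k^2$ exchanges. The seating and the decomposition into $k$ matchings also take polynomial time. Together with Example 1, this proves the theorem. $\blacksquare$

## 8. Proof of Theorem 2

Let $s=\lceil\sqrt n\rceil$, and number the agents so that $w_1\ge\dots\ge w_n$. Each object is *free*, *priced once* or *priced twice*. Initially all objects are free and all prices and payments are zero. Define $R$, $M_a$ and $B(Y)$ as in Section 7.

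There are $n$ rounds. In round $i$ the *clock* is $t=w_i$, and agent $i$ begins to wait. Apply the following steps until neither is available.

**Upgrade.** Suppose that a waiting agent $a$ has an acceptable object that is priced once and is above $E_a\cap R$. Choose a $\succ_a$-maximal such object $x$. Give $x$ to $a$, set $c_a=t$, and add $t$ to $p(x)$. The object is now priced twice.

**Pricing.** Suppose that no upgrade is available, and that a nonempty set $X\subseteq R$ satisfies $|X|\le s$ and $|B(X)|\ge|X|$. Choose $|X|$ agents from $B(X)$. Give each of them $M_a$ and set $c_a=t$. Set $p(x)=t$ for all $x\in X$. These objects are now priced once.

An agent who makes a payment is a payer and stops waiting. The argument of Lemma 3 gives two facts about the nonempty bundle that she receives in her step.

- **(W1)** Every acceptable object that is still free after the step is strictly below a member of this bundle.
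- **(W2)** Every acceptable object above this bundle was already priced twice before the step.

If agent $a$ is still waiting at the end of round $a$ and $M_a\ne\emptyset$, we *record* her, together with the set $M_a^*=M_a$. She continues to wait and may become a payer later.

**Lemma 4.** *Each recorded agent $a$ can be given one object from $M_a^*$, with no object given more than $s$ times.*

*Proof.* By Hall's theorem, it suffices to show that for each set $Y$ of objects, at most $s|Y|$ recorded agents have $M_a^*\subseteq Y$. If $|Y|\ge s$, this follows from $n\le s^2$.

Let $|Y|<s$. Group these agents by the value of $Y\cap R$ at the end of their own rounds. This value is nonempty, and $R$ only shrinks. So there are at most $|Y|$ groups.

Fix a group, with common value $Y'$ and last member $i$, and let $a$ belong to it. From the end of round $a$ to the end of round $i$, all objects in $M_a^*\subseteq Y'$ remain free. They therefore remain the maximal elements of $E_a\cap R$.

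Agent $a$ cannot become a payer in a pricing step during this period, since that step would price $M_a^*$. Suppose that she becomes a payer by an upgrade, receiving $x$. Then $x$ is above $M_a^*$, so it was not free at the end of round $a$. It was therefore priced once at that time, and the upgrade was already available. This contradicts the end of round $a$.

Thus the whole group belongs to $B(Y')$ at the end of round $i$. No step is available then, so the group has fewer than $|Y'|\le s$ members. Summing over the groups proves the lemma. $\blacksquare$

Add the objects supplied by Lemma 4 to the bundles. Each object has at most $s$ holders from its pricing step, one from an upgrade, and $s$ from Lemma 4. Each bundle has at most $s+1$ objects. We have a $(2s+1)$-allocation. Every step adds equal amounts to total prices and total payments, so (2) holds.

**Lemma 5.** *If $x\in E_a$ is above the final bundle of $a$, then $x$ was first priced at a clock value of at least $w_a$.*

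*Proof.* It suffices to show that $x$ was priced by the end of round $a$. If $a$ became a payer in round $a$, this follows from (W2). If she was recorded, she holds a member of $M_a^*$, and no object that was then free is above it. In the remaining case she had no free acceptable object at the end of round $a$. $\blacksquare$

We now verify (1). A non-payer has $c_a=0$, and Lemma 5 gives $p(x)\ge w_a$ whenever $v_a(x)=1$. So (1) holds for her.

Let $a$ be a payer, with $c_a=t$. She paid in round $a$ or later, so $t\le w_a$.

- If $x=\varnothing$, or $x$ was still free after her step, then $v_a(x)=-1$ by (W1). Hence $w_av_a(x)=-w_a\le p(x)-t$.
- Otherwise $x$ was first priced at a clock value of at least $t$, so $p(x)\ge t$. This gives (1) when $v_a(x)\le0$.
- If $v_a(x)=1$, then by (W2) the object $x$ was priced twice before her step. Its second increment was at least $t$, and its first was at least $w_a$ by Lemma 5. Hence $p(x)-t\ge w_a$.

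The allocation is popular by Lemma 1. $\blacksquare$

## References

Abraham, D. J., R. W. Irving, T. Kavitha, and K. Mehlhorn (2007): "Popular matchings," *SIAM Journal on Computing*, 37, 1030–1045.

Charikar, M., A. Lassota, P. Ramakrishnan, A. Vetta, and K. Wang (2025): "Six candidates suffice to win a voter majority," *Proceedings of STOC*; arXiv:2411.03390.

Connor, F., L.-R. Langevin, N. Ndiaye, A. Totschnig, R. Vasishta, and A. Vetta (2025): "The popular dimension of matchings," arXiv:2509.25150.

Demange, G., D. Gale, and M. Sotomayor (1986): "Multi-item auctions," *Journal of Political Economy*, 94, 863–872.

Elkind, E., J. Lang, and A. Saffidine (2015): "Condorcet winning sets," *Social Choice and Welfare*, 44, 493–517.

Gärdenfors, P. (1975): "Match making: assignments based on bilateral preferences," *Behavioral Science*, 20, 166–173.

Kavitha, T., J. Matuschke, and U. Schmidt-Kraepelin (2026): "Condorcet dimension and Pareto optimality for matchings and beyond," arXiv:2602.16289.

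Kavitha, T., J. Mestre, and M. Nasre (2011): "Popular mixed matchings," *Theoretical Computer Science*, 412, 2679–2690.

Luce, R. D. (1956): "Semiorders and a theory of utility discrimination," *Econometrica*, 24, 178–191.

Song, H., T. Nguyen, and Y.-S. Lin (2026): "A few good choices," *Proceedings of SODA*; arXiv:2506.22133.
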